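\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\IBr}{\mathrm{IBr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
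\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\TD}{T^\Delta}

\title{Idempotents in the ring of perfect $p$-permutation bimodules of an arbitrary block\footnote{{\bf MR Subject Classification:} 20C20, 19A22. {\bf Keywords:} $p$-permutation bimodules; idempotents; Cartan matrices; metacyclic defect groups.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Th\'evenaz asked how the class $[B]$ of a block algebra decomposes into idempotents in the ring $\TD(B,B)$ of perfect $p$-permutation bimodules. For cyclic defect groups, Boltje and Monteiro showed that the largest possible number of summands is the number $l(B)$ of simple $B$-modules. We prove that $l(B)$ is an upper bound for every block and that $\TD(B,B)$ never has non-trivial central idempotents. The bound is attained whenever the defect groups are metacyclic. On the other hand, $[B]$ can be primitive with $l(B)$ arbitrarily large. For every block and every field $k$ we also decide whether $k\otimes_\ZZ\TD(B,B)$ is semisimple.
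\end{abstract}

\section{Introduction}

We fix an algebraically closed field $F$ of characteristic $p>0$, a finite group $G$, and a block algebra $B$ of $FG$ with a defect group $D$ of order $p^n$. The number of isomorphism classes of simple $B$-modules is $l(B)$, and $m_i(B)$ is the multiplicity of $p^i$ as an elementary divisor of the Cartan matrix of $B$. Thus $l(B)=m_0(B)+\cdots+m_n(B)$ and $m_n(B)=1$.

\smallskip
The $p$-permutation $(B,B)$-bimodules that are projective on both sides have a Grothendieck ring $\TD(B,B)$ with identity $[B]$. It contains the $p$-permutation self-equivalences of $B$, and it is the endomorphism ring of the diagonal $p$-permutation functor of $B$, see \cite{BY22}. It is filtered by the ideals $\TD_{\le i}(B,B)$ spanned by the indecomposable bimodules with vertices of order at most $p^i$. A question of Th\'evenaz, recorded in \cite{BM}, asks whether $[B]$ is primitive and, if not, how it decomposes. For a ring $R$, let $\omega(R)$ be the largest size of a set of pairwise orthogonal non-zero idempotents of $R$.

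Boltje and Monteiro proved that $\omega(\TD_{\le0}(B,B))=m_0(B)$, see \cite[Theorem~A]{BM}. For cyclic $D$, their main results \cite[Theorems~C and~D]{BM} show that $\omega(\TD(B,B))=l(B)$, exclude non-trivial central idempotents, and describe $k\TD(B,B):=k\otimes_\ZZ\TD(B,B)$ for fields $k$ of characteristic different from $p$. For general $D$, Bouc and Y\i lmaz proved semisimplicity in characteristic $0$ in \cite{BY22} and determined the simple functors in characteristic $p$ in \cite{BY26}. Central idempotents of the related bifree double Burnside ring were found by Boltje and K\"ulshammer \cite{BK}. Our first theorem extends the restrictions on idempotents in \cite[Theorem~C]{BM} to all blocks.

\bigskip\noindent
{\bf Theorem A}\quad{\it For every block $B$ and every $i\ge0$ one has
\[ \omega\bigl(\TD_{\le i}(B,B)/\TD_{\le i-1}(B,B)\bigr)\le m_i(B)\,. \]
Consequently $\omega(\TD(B,B))\le l(B)$ and $\omega(\TD(B,B)/\TD_{\le i}(B,B))\le\sum_{j>i}m_j(B)$. In particular, $[B]$ is primitive if $l(B)=1$. Moreover, $\TD(B,B)$ has no central idempotents other than $0$ and $[B]$.}

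\bigskip\noindent
The existence statement of \cite[Theorem~C]{BM} extends from cyclic to metacyclic groups. This includes all tame blocks and all blocks with abelian defect groups of rank two.

\bigskip\noindent
{\bf Theorem B}\quad{\it If $D$ is metacyclic, then $[B]$ is a sum of $l(B)$ pairwise orthogonal primitive idempotents of $\TD(B,B)$.}

\bigskip\noindent
One might now expect that $\omega(\TD(B,B))=l(B)$ always holds, or at least that $[B]$ is primitive only if $l(B)=1$. Both statements fail for every $p$.

\bigskip\noindent
{\bf Theorem C}\quad{\it {\rm (a)} For every prime $q\ne p$ there is a block $B$ with elementary abelian defect groups such that $l(B)=q^2$ and $[B]$ is primitive in $\TD(B,B)$.

{\rm (b)} For odd $p$ there are blocks $B$ and $B'$ with elementary abelian defect groups of order $p^3$ and with the same Cartan matrix such that $\omega(\TD(B,B))=1$ and $\omega(\TD(B',B'))=4$.}

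\bigskip\noindent
So the defect group and the Cartan matrix do not suffice to answer Th\'evenaz's question. We do not obtain a formula for $\omega(\TD(B,B))$ valid for all blocks. However, Theorem~\ref{thm level one} determines $\omega(\TD_{\le1}(B,B))$ for every block, and with it $\omega(\TD(B,B))$ whenever all elementary divisors lie in $\{1,p,|D|\}$. For odd $p$, the conclusion of Theorem~B fails for both non-metacyclic groups of order $p^3$, see Example~\ref{ex extraspecial}.

Our last theorem extends \cite[Theorem~D]{BM} to all blocks. The monomial modules $\Lambda_{P,u}(B)$ in it are defined in Section~\ref{sec q}.

\bigskip\noindent
{\bf Theorem D}\quad{\it Let $k$ be a field.

{\rm (a)} If $k$ has characteristic different from $p$, then $[B]$ is a sum of pairwise orthogonal non-zero central idempotents $\eta_P$ of $k\TD(B,B)$, indexed by the isomorphism types of subgroups $P\le D$, and $\sum_{|P|\le p^i}\eta_P$ is an identity element of $k\TD_{\le i}(B,B)$. If $k$ is algebraically closed and $p\,|\Aut(P)|\in k^\times$, then
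\[ k\TD(B,B)\eta_P\cong\prod_u\End_{kC_{\Aut(P)}(u)}\bigl(k\Lambda_{P,u}(B)\bigr)\,, \]
where $u$ runs through representatives of the $p$-regular classes of $\Aut(P)$.

{\rm (b)} The algebra $k\TD(B,B)$ is semisimple if and only if $|D|$ and all the numbers $|\Aut(P)|$, $P\le D$, are invertible in $k$.}

\bigskip\noindent
In characteristic $0$ this follows from \cite{BY22}. The condition on $|D|$ is absent from the August 2024 version of \cite[Theorem~D]{BM}, but it is needed when $|D|=p$.

\medskip\noindent
The proof of Theorem~A is in the spirit of Swan's theorem on projective modules over integral group rings \cite{Sw}: the traces of an integral idempotent satisfy a constraint at each prime. Section~\ref{sec V} introduces the modules on which we take traces. Sections~\ref{sec q} and~\ref{sec p} derive the constraints at primes $q\neq p$ and at $p$, and Section~\ref{sec AC} deduces Theorems~A and~C. Section~\ref{sec exist} constructs idempotents by a local-global argument. Theorems~B and~D are proved in Section~\ref{sec BD}.

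\bigskip\noindent
{\bf Notation and Convention}\quad
We abbreviate $\TD(FG,FH)$ to $\TD(G,H)$ and put $\TD_{\le-1}=0$. The {\em level} of $a\ne0$ is the least $i$ with $a\in\TD_{\le i}$. Passing from a splitting field as in \cite{BM} to its algebraic closure does not change these groups. We write $G_{p'}$ for the set of $p$-regular elements, $c_g$ for conjugation by $g$, and $g_q,g_{q'}$ for the $q$-part and $q'$-part of $g$. The Brauer construction of $M$ at $P$ is $M(P)$, and $\br_P$ is the Brauer homomorphism. Fixed points are indicated by superscripts. For standard facts on blocks, Brauer pairs and fusion systems we refer to \cite{Li}.

\section{Brauer constructions and the modules $V_{P,u}$}\label{sec V}

This section restates results of Brou\'e \cite{Br} and of Bouc and Y\i lmaz \cite{BY22} in terms of matrices, much as Boltje and Danz \cite{BD} did for bisets.

\begin{notation}\label{not rings}
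Let $\zeta$ be a root of unity whose order is divisible by the orders of the finitely many groups under consideration, and set $\KK:=\QQ(\zeta)$. For each prime $q$ let $\cO_q\supseteq\ZZ[\zeta]$ be a complete discrete valuation ring with algebraically closed residue field $k_q$ of characteristic $q$. We take $k_p=F$ and form Brauer characters with respect to $\cO:=\cO_p$.

For a finite group $Y$, let $R(FY)\supseteq Pr(FY)$ be the groups of virtual Brauer characters of all modules and of projective modules. The index is a power of $p$. Recall that $\cO R(FY)$ consists of all class functions $\xi\colon Y_{p'}\to\cO$, and that $\cO Pr(FY)$ consists of those with $\xi(y)\in|C_Y(y)|\cO$ for all $y$.

A {\em $Y$-bundle} on a finite $Y$-set $I$ is a finitely generated $FY$-module $S=\bigoplus_{i\in I}S_i$ with $yS_i=S_{yi}$. It amounts to a module for one point stabilizer in each orbit. Its Brauer character assigns to $(i,y)$, where $y\in Y_{p'}$ fixes $i$, the value at $y$ of the Brauer character of $S_i$.
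\end{notation}

\begin{nothing}
Let $P$ be a finite $p$-group and $I_P(G)$ the set of injective homomorphisms $P\to G$. The group $G\times\Aut(P)$ acts on it by $(g,\alpha)\phi=c_g\phi\alpha^{-1}$. For $u\in\Aut(P)_{p'}$ put
\[ X_{P,u}(G):=\{(\phi,s)\in I_P(G)\times G_{p'}\mid c_s\phi=\phi u\}\,. \]
This is a $G\times\Aut(P)^u$-set, where $\Aut(P)^u=C_{\Aut(P)}(u)$. The stabilizer of $x=(\phi,s)$ in $G$ is $G_x=C_G(\phi(P))\cap C_G(s)$. By coprime action, the inner automorphisms in $\Aut(P)^u$ form the group $P^u/Z(P)^u$, and they preserve every $G$-orbit. Let $\Gamma_u$ be the quotient of $\Aut(P)^u$ by this subgroup, so that $\Gamma_1=\Out(P)$. The space $V_{P,u}(G)$ of $G$-invariant functions $X_{P,u}(G)\to\KK$ is a $\KK\Gamma_u$-module.

Let $x=(\phi,s)\in X_{P,u}(G)$ and $y=(\psi,t)\in X_{P,u}(H)$. Then $(s,t)$ normalizes $\Delta(\phi,\psi):=\{(\phi(v),\psi(v))\mid v\in P\}$. For $a\in\TD(G,H)$ let $a(x,y)$ be the value at $(s,t)$ of the Brauer character of $a(\Delta(\phi,\psi))$. In this notation, \cite[Corollary~2.6]{BY22} states that
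\[ (a\cdot_Ha')(x,x')=\frac1{|H|}\sum_{y\in X_{P,u}(H)}a(x,y)\,a'(y,x')\,. \]
Hence the $\Gamma_u$-homomorphisms $V_{P,u}(H)\to V_{P,u}(G)$ given by
\begin{equation}\label{eqn action}
 (af)(x):=\frac1{|H|}\sum_{y\in X_{P,u}(H)}a(x,y)f(y)=\sum_{y\in X_{P,u}(H)/H}\frac{a(x,y)}{|H_y|}f(y)
\end{equation}
compose as the bimodules do. We set $V_{P,u}(B):=[B]V_{P,u}(G)$, and similarly for the variants below.

The orbits of $G\times H\times\Aut(P)$ on $I_P(G)\times I_P(H)$ correspond to the conjugacy classes of twisted diagonal subgroups $\Delta\cong P$ of $G\times H$. The stabilizer of $(\phi,\psi)$ projects isomorphically onto $N_{G\times H}(\Delta(\phi,\psi))$. So the group $R_P(G,H)$ of virtual Brauer characters of bundles on this set is $\bigoplus_\Delta R(F\bar N(\Delta))$, where $\bar N(\Delta):=N_{G\times H}(\Delta)/\Delta$.

More generally, for $C\le\Aut(P)$, the Brauer character of a $G\times H\times C$-bundle $S$ defines by (\ref{eqn action}) maps $S_u\colon V_{P,u}(H)\to V_{P,u}(G)$ for $u\in C_{p'}$. The bundle induced to $G\times H\times\Aut(P)$ acts on $V_{P,u}(H)$ as
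\begin{equation}\label{eqn induced}
 \sum_{g\in\Aut(P)/C,\ g^{-1}ug\in C}g\,S_{g^{-1}ug}\,g^{-1}\,.
\end{equation}
\end{nothing}

\begin{proposition}\label{prop ghost}
The Brauer constructions induce isomorphisms
\begin{align}
 \TD_{\le i}(G,H)/\TD_{\le i-1}(G,H)&\cong\textstyle\bigoplus_{|\Delta|=p^i}Pr(F\bar N(\Delta))\,,\label{eqn layer}\\
 \ZZ[1/p]\TD_{\le i}(G,H)&\cong\textstyle\bigoplus_{|P|\le p^i}\ZZ[1/p]R_P(G,H)\,,\label{eqn split}\\
 \KK\TD(G,H)&\cong\textstyle\bigoplus_{(P,u)}\Hom_{\KK\Gamma_u}(V_{P,u}(H),V_{P,u}(G))\,,\label{eqn rational}
\end{align}
where $P$ is taken up to isomorphism, and $\Delta$ and $u$ up to conjugacy. An element lies in $\TD_{\le i}(G,H)$ if and only if it annihilates all $V_{P,u}(H)$ with $|P|>p^i$.
\end{proposition}

\begin{proof}
By \cite{Br}, $M\mapsto M(\Delta)$ is a bijection from the indecomposable $p$-permutation modules with vertex $\Delta$ to the indecomposable projective $F\bar N(\Delta)$-modules, and $M(\Delta')=0$ unless $\Delta'$ is conjugate to a subgroup of $\Delta$. This gives (\ref{eqn layer}). It also shows that the map in (\ref{eqn split}) is block triangular with Cartan matrices on the diagonal, hence bijective. Finally, $\KK R_P(G,H)$ consists of all invariant functions, which gives (\ref{eqn rational}) and the last statement.
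\end{proof}

\section{Congruences at primes different from $p$}\label{sec q}

Let $Z=Z_P(G)$ be the $\Aut(P)$-set of isomorphism classes of simple $G$-bundles on $I_P(G)$. Its elements are the $G$-classes of pairs $(\phi,\theta)$ with $\theta\in\IBr(C_G(\phi(P)))$. For a central idempotent $b$ of $FG$, let $Z_P(FGb)$ be the subset on which $\theta$ belongs to $\br_{\phi(P)}(b)$. Note that $Z_P(B)\neq\emptyset$ if and only if $P$ embeds in $D$.

Fix a cyclic $p'$-subgroup $C\le\Aut(P)$. Each $z\in Z$ extends to a $G\times C_z$-bundle $\tilde z$, because its stabilizer $C_z$ is cyclic. We choose one extension for each $C$-orbit and transport it along the orbit. For $u\in C_z$, the Brauer characters of $\tilde z$ and of the dual $\tilde z^\vee$ of its projective cover give functions $f_{z,u}$ and $\Phi_{z,u}$ in $V_{P,u}(G)$. Up to a root of unity, $f_{z,u}$ depends only on $z$ and $u$. Hence the $\ZZ[\zeta]$-span $\Lambda_{P,u}(B)$ of the $f_{z,u}$ with $z\in Z_P(B)^u$ is stable under $\Aut(P)^u$.

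\begin{lemma}\label{lem basis}
Let $u\in C$.

{\rm (a)} The $f_{z,u}$, $z\in Z^u$, form a basis of $V_{P,u}(G)$ which is permuted by $C$. They also form an $\cO$-basis of the $\cO$-valued invariant functions. The $\Phi_{z,u}$ are the dual basis for the form $\langle f,f'\rangle=|G|^{-1}\sum_xf(x)f'(x)$.

{\rm (b)} The element $[FGb]$ acts as the projection onto the span of the $f_{z,u}$ with $z\in Z_P(FGb)$.

{\rm (c)} For $a\in\TD(G,G)$ let $(a_{zz'}(u))$ be the matrix of $a$ in this basis. Then the function $a_{zz'}$ on $C_z\cap C_{z'}$ is a $\ZZ[1/p]$-linear combination of linear characters. In particular, for every prime $q\ne p$, the numbers $a_{zz'}(u)$ and $a_{zz'}(u_{q'})$ lie in $\cO_q$ and have the same image in $k_q$.
\end{lemma}

\begin{proof}
(a) By Clifford theory, a simple $G\times\langle u\rangle$-bundle is either $\tilde z\otimes\lambda$, for a unique $z\in Z^u$ and a unique linear character $\lambda$ of $\langle u\rangle$, or is induced from $G\times C'$ with $C'<\langle u\rangle$. In the second case its Brauer character vanishes on $X_{P,u}(G)$. So the $f_{z,u}$ span, over $\KK$ and over $\cO$. Since $C$ is a $p'$-group, the projective cover of $\tilde z$ remains a projective cover on restriction to $G\times\langle u\rangle$. The orthogonality relations now give
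\[ \frac1{|\langle u\rangle|}\sum_{v\in\langle u\rangle}\lambda(v)\langle\Phi_{z,v},f_{z',v}\rangle=\delta_{z,z'}\delta_{\lambda,1} \]
for all $\lambda$. Therefore $\langle\Phi_{z,u},f_{z',u}\rangle=\delta_{z,z'}$.

(b) The module $(FGb)(\Delta(\phi,\psi))$ is zero unless $\phi$ and $\psi$ are $G$-conjugate, and for $\psi=\phi$ it is $FC_G(\phi(P))\br_{\phi(P)}(b)$. Let $\sum_ce_cc$ be the central idempotent of $\cO C_G(\phi(P))$ lifting $\br_{\phi(P)}(b)$. Computing traces in the group basis turns (\ref{eqn action}) into $([FGb]f)(\phi,s)=\sum_ce_cf(\phi,sc)$, where $f$ is extended by zero to $p$-singular elements. This is the usual block projection.

(c) By (a), $a_{zz'}(u)=|G|^{-2}\sum_{x,y}\Phi_{z,u}(x)a(x,y)f_{z',u}(y)$. The inner product of $a_{zz'}$ with a linear character is therefore a sum, over the orbits of $G\times G\times(C_z\cap C_{z'})$ on $I_P(G)\times I_P(G)$, of numbers $|Y|^{-1}\sum_{y\in Y_{p'}}\xi(y)$, where $Y$ is a point stabilizer and $\xi\in R(FY)$. These lie in $\ZZ[1/p]$, since a $p$-power multiple of $\xi$ lies in $Pr(FY)$.
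\end{proof}

By Part~(a), for $z\in Z_P(G)^u$ and $z'\in Z_P(H)^u$, the external tensor product $\tilde z\otimes(\tilde z')^\vee$ acts on $V_{P,u}(H)$ as the matrix unit $E_{zz'}$.

The next proposition is the key step. It converts traces into dimensions.

\begin{proposition}\label{prop symmetry}
Suppose that $e\in\TD(G,G)$ acts as an idempotent on $V_{P,u}(G)$ for all $u\in C$. For $u,g\in C$ let $\chi_e(u,g)$ be the trace of $g$ on $eV_{P,u}(G)$. Then $\chi_e(u,g)$ depends only on the subgroup $\langle u,g\rangle$. In particular,
\[ \chi_e(1,g)=\dim_\KK eV_{P,g}(G)\,. \]
\end{proposition}

\begin{proof}
Let $q$ be a prime divisor of $|C|$. The $\cO_q$-span of the $f_{z,u}$ is the permutation $C$-module $\cO_q[Z^u]$. By Lemma~\ref{lem basis}(c) it is stable under $e$, so $M:=e\,\cO_q[Z^u]$ is a $q$-permutation module. Its restriction to $\langle g\rangle$ is a sum of tensor products of permutation $\langle g_q\rangle$-modules with linear characters of $\langle g_{q'}\rangle$. Hence the trace of $g$ on $M$ is the value at $g_{q'}$ of the $q$-modular Brauer character of $M(\langle g_q\rangle)$.

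The $k_qC$-module $M(\langle g_q\rangle)$ is the image of the endomorphism of $k_q[Z^{\langle u,g_q\rangle}]$ whose entries are the residues of the $e_{zz'}(u)$. These are also the residues of the $e_{zz'}(u_{q'})$. Thus $\chi_e(u,g)$ depends only on $u_{q'}$, $g_{q'}$ and $\langle u_q,g_q\rangle$. Any two generating pairs of a subgroup of $C$ can be transformed into each other by changing their $q$-parts for one prime $q$ at a time. The result follows.
\end{proof}

\section{Reduction modulo $p$}\label{sec p}

Let $\cO V_{P,u}(G)$ and $FV_{P,u}(G)$ be the modules of $G$-invariant functions on $X_{P,u}(G)$ with values in $\cO$ and in $F$. For $x=(\phi,s)$ we have $\phi(Z(P)^u)\le G_x$, and we put
\[ d(x):=|G_x|_p/|Z(P)^u|\,,\qquad U_{P,u}(G):=\{f\in FV_{P,u}(G)\mid f(x)=0\text{ if }d(x)>1\}\,. \]
Multiplication by the function $d$ is also denoted by $d$.

\begin{lemma}\label{lem traces}
{\rm (a)} Every $a\in\TD(G,H)$ maps $\cO V_{P,u}(H)$ to $\cO V_{P,u}(G)$ and $U_{P,u}(H)$ to $U_{P,u}(G)$.

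{\rm (b)} Let $|P|=p^i$. The maps $\cO V_{P,u}(H)\to\cO V_{P,u}(G)$ induced by $\cO\TD_{\le i}(G,H)$ are exactly the relative traces $\Tr_1^{\Gamma_u}(dh)$, where $h$ is any $\cO$-linear map.
\end{lemma}

\begin{proof}
Let $x=(\phi,s)$, $y=(\psi,t)$ and $\Delta=\Delta(\phi,\psi)$. By (\ref{eqn action}), the $(x,y)$-entry of $a$ is $a(x,y)/|H_y|$.

(a) If $M$ is a perfect $p$-permutation bimodule, then $M(\Delta)$ is a direct summand of the restriction of $M$ to $N_{G\times H}(\Delta)$. So it is projective over $G_x\times1$ and over $1\times H_y$. Both groups centralize $(s,t)$. Hence $a(x,y)$ is divisible in $\cO$ by $|G_x|$ and by $|H_y|$, which gives both assertions.

(b) Let $\Gamma_{x,y}\le\Gamma_u$ be the common stabilizer of the $G$-orbit of $x$ and the $H$-orbit of $y$. The centralizer of $(s,t)$ in $N_{G\times H}(\Delta)$ is isomorphic to the stabilizer of $(x,y)$ in $G\times H\times\Aut(P)^u$, which has order $|G_x|\,|H_y|\,|\Gamma_{x,y}|\,|P^u:Z(P)^u|$. By coprime action, the centralizer in $\bar N(\Delta)$ is smaller by the factor $|P^u|$. By (\ref{eqn layer}) and \ref{not rings}, the matrices that occur are therefore all $\Gamma_u$-invariant matrices with $(x,y)$-entry in $d(x)|\Gamma_{x,y}|\cO$. These are the stated traces.
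\end{proof}

Higman's criterion now gives the following.

\begin{corollary}\label{cor projective}
If $|P|=p^i$ and $e\in\cO\TD_{\le i}(G,G)$ acts as an idempotent on $\cO V_{P,u}(G)$, then $e\,\cO V_{P,u}(G)$ is a projective $\cO\Gamma_u$-module and $eFV_{P,u}(G)=eU_{P,u}(G)$.
\end{corollary}

The module $FV_{1,1}(G)=F\otimes R(FG)$ consists of the class functions $G_{p'}\to F$. Let $M_i$ be the subspace of functions supported on elements $s$ with $|C_G(s)|_p\le p^i$. By the divisibility in the proof of Lemma~\ref{lem traces}(a), it is a $\TD(G,G)$-submodule. The next result is close to Bouc's description of this module as a functor \cite{Bo}, and the dimension formula in it belongs to the theory of lower defect groups, see \cite{Ol}. We need the explicit maps.

\begin{proposition}\label{prop filtration}
The map $\rho_P\colon FV_{1,1}(G)\to FV_{P,1}(G)$ given by $(\rho_Pf)(\phi,s)=f(s)$ is $\TD(G,G)$-linear. These maps induce an isomorphism
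\[ [B](M_i/M_{i-1})\cong\bigoplus_{|P|=p^i}\Tr_1^{\Out(P)}\bigl(U_{P,1}(B)\bigr)\,, \]
and both sides have dimension $m_i(B)$.
\end{proposition}

\begin{proof}
Fix $a\in\TD(G,G)$, $x=(\phi,s)\in X_{P,1}(G)$ and $t\in G_{p'}$. Put $H:=C_G(t)$ and $a_\psi:=a(x,(\psi,t))$ for $\psi\in I_P(H)$. Linearity amounts to the congruence
\begin{equation}\label{eqn res}
 \frac{a(s,t)}{|H|}\equiv\sum_{\psi\in I_P(H)/H}\frac{a_\psi}{|C_H(\psi(P))|}\pmod{J(\cO)}\,,
\end{equation}
all of whose terms lie in $\cO$. Let $S$ be a Sylow $p$-subgroup of $H$. The restriction of $a$ to $(\phi(P)\times S)\times\langle(s,t)\rangle$ is a combination of modules $F\Omega\otimes\lambda$, with $\Omega$ a bifree $(\phi(P),S)$-biset and $\lambda$ a linear character. We have
\[ |\Omega/S|\equiv|(\Omega/S)^{\phi(P)}|=\frac1{|S|}\sum_{\psi\in I_P(S)}|\Omega^{\Delta(\phi,\psi)}|\pmod p\,, \]
and so $a(s,t)/|S|\equiv|S|^{-1}\sum_{\psi\in I_P(S)}a_\psi$. The $H$-orbit of $\psi\in I_P(H)$ meets $I_P(S)$ in $|S|\,n_\psi/|C_H(\psi(P))|$ points, where $n_\psi=|(H/S)^{\psi(P)}|\equiv|H:S|\pmod p$. Dividing by $|H:S|$ gives (\ref{eqn res}).

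The $p$-part of $|N_{C_G(s)}(\phi(P)):\phi(P)|$ is $d(x)$ times the $p$-part of the order of the stabilizer in $\Out(P)$ of the $G$-orbit of $x$. So $\Tr_1^{\Out(P)}(U_{P,1}(G))$ consists of the $G\times\Aut(P)$-invariant functions supported on those $(\phi,s)$ for which $\phi(P)$ is a Sylow subgroup of $C_G(s)$. As $P$ runs through the groups of order $p^i$, the orbits of such pairs correspond to the classes of elements $s$ with $|C_G(s)|_p=p^i$. This proves the isomorphism for $FG$, and we multiply it by $[B]$.

Finally, $M_i$ is the reduction of $\{\xi\in\cO R(FG)\mid p^i\xi\in\cO Pr(FG)\}$. Hence $[B]M_i$ has dimension $m_0(B)+\cdots+m_i(B)$.
\end{proof}

\begin{nothing}\label{noth pairs}
For a $B$-Brauer pair $(L,e)$, let $U(e)\subseteq F\otimes R(FC_G(L)e)$ consist of the functions supported on classes of $C_G(L)$ with defect group $Z(L)$. Its dimension is the multiplicity of $|Z(L)|$ as an elementary divisor of the Cartan matrix of $e$. The module $U_{P,1}(B)$ is the direct sum, over the conjugacy classes of pairs with $L\cong P$, of the modules induced from the $U(e)$ to $\Out(P)$. Thus the maps $f\mapsto e\,\Res^G_{C_G(L)}f$ induce an isomorphism
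\begin{equation}\label{eqn pairs}
 [B](M_i/M_{i-1})\cong\bigoplus_{(L,e),\ |L|=p^i}\Tr_1^{N_G(L,e)/LC_G(L)}\bigl(U(e)\bigr)\,.
\end{equation}
We call the summand at $(L,e)$ the {\em contribution} of this pair.

If $|L|<|D|$ and $e$ is nilpotent, the contribution is zero. Indeed, $U(e)\ne0$ forces $e$ to have defect group $Z(L)$. Then $U(e)$ is the trivial module, and $p$ divides $|N_G(L,e):LC_G(L)|$ because $(L,e)$ is not maximal.
\end{nothing}

\section{Proofs of Theorems A and C}\label{sec AC}

\begin{proposition}\label{prop fixed}
Let $e\in\TD(B,B)$ have level $i$ and be idempotent modulo $\TD_{\le i-1}(B,B)$. Then $(eV_{P,1}(B))^{\Out(P)}\ne0$ for some group $P$ of order $p^i$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop ghost}, $e$ acts as an idempotent on all $V_{P,u}(B)$ with $|P|=p^i$, and it acts non-trivially for some such $(P,u)$. Put $\Gamma:=\Out(P)$. Choose $p$-regular lifts $\tilde g\in\Aut(P)$ of the elements $g\in\Gamma_{p'}$, with $u$ among them. By Corollary~\ref{cor projective}, the character of $eV_{P,1}(B)$ vanishes on the $p$-singular elements of $\Gamma$. Proposition~\ref{prop symmetry} therefore gives
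\[ \dim(eV_{P,1}(B))^\Gamma=\frac1{|\Gamma|}\sum_{g\in\Gamma_{p'}}\dim eV_{P,\tilde g}(B)>0\,. \]
\end{proof}

\begin{proof}{\em of Theorem~A.}\quad
Let $e$ and $P$ be as in Proposition~\ref{prop fixed} and put $\Gamma:=\Out(P)$. Then $e$ acts as a non-zero idempotent on $(\cO V_{P,1}(G))^\Gamma$, hence on its reduction $(FV_{P,1}(G))^\Gamma$. By Lemma~\ref{lem traces}(b), it maps this space into $\Tr_1^\Gamma(U_{P,1}(G))$. So, by Proposition~\ref{prop filtration}, $e$ acts as a non-zero idempotent on $[B](M_i/M_{i-1})$. This module has dimension $m_i(B)$ and is annihilated by $\TD_{\le i-1}(B,B)$, which proves the first inequality. The other two follow by sorting idempotents according to their level.

We have also shown that no non-zero idempotent of $\TD(B,B)$ annihilates $V_{1,1}(B)$. By (\ref{eqn rational}) this module is simple over $\KK\TD(B,B)$. For a central idempotent $e$, either $e$ or $[B]-e$ annihilates it, and so $e\in\{0,[B]\}$.
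\end{proof}

\begin{proof}{\em of Theorem~C.}\quad
(a) Let $E$ be elementary abelian of order $q^2$, with subgroups $E_0,\ldots,E_q$ of order $q$. Let $D_j$ be a faithful simple $\FF_p[E/E_j]$-module. All $D_j$ have the same order $p^c$. Put $D:=D_0\times\cdots\times D_q$ and $G:=D\rtimes E$. Since $C_G(D)=D$, the algebra $B:=FG$ is a block, and $l(B)=q^2$. For $1\ne s\in E_j$ we have $C_D(s)=D_j$. So the elementary divisors of the Cartan matrix are $|D|$, once, and $p^c$.

Suppose that $[B]$ is not primitive. By Theorem~A there is an idempotent $e$ of level $c$, and by Proposition~\ref{prop fixed} there is a group $P$ of order $p^c$ with $eV_{P,1}(G)\ne0$. For $x=(\phi,s)\in X_{P,u}(G)$ we have $d(x)=|C_D(s):\phi(P^u)|$ and $|C_D(s)|\ge|P|$. So $d(x)=1$ forces $u=1$ and $\phi(P)=C_D(s)=D_j$ for some $j$. By Corollary~\ref{cor projective}, $eV_{P,u}(G)=0$ for all $u\ne1$.

Put $\Gamma:=\Aut(P)$. By Proposition~\ref{prop symmetry}, the Brauer character of the non-zero projective $F\Gamma$-module $eU_{P,1}(G)$ is a multiple of the regular one. Hence every simple $F\Gamma$-module embeds in $U_{P,1}(G)$. But $U_{P,1}(G)$ is a direct sum of modules $F[\Gamma/W]$, where $W$ is the image of $E$ in $\Aut(D_j)\cong\Gamma$ for some $j$. For the natural module $F\otimes_{\FF_p}P$ we get
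\[ \Hom_{F\Gamma}(F\otimes_{\FF_p}P,F[\Gamma/W])\cong\Hom_{FW}(F\otimes_{\FF_p}P,F)=0\,, \]
a contradiction.

(b) Take $B$ from (a) with $q=2$. Let $H:=\FF_p^2\rtimes C_4$, where a generator of $C_4$ acts by a matrix with square $-1$, and put $B':=F[H\times C_p]$. Both groups have the form $D\rtimes E$ with $|D|=p^3$, $|E|=4$ and $|C_D(s)|=p$ for $1\ne s\in E$. So both Cartan matrices have entries $p\,\delta_{\lambda,\mu}+(p^3-p)/4$. Since $m_0(FH)=3$, we have $\omega(\TD(H,H))\ge4$ by \cite[Theorem~A]{BM}. The injective ring homomorphism $a\mapsto a\otimes_F[FC_p]$ and Theorem~A give $\omega(\TD(B',B'))=4$.
\end{proof}

\section{Idempotents with cyclic vertices}\label{sec exist}

Let $Y$ be a finite family of pairs $(H_j,\epsilon_j)$, where $H_j$ is a finite group and $\epsilon_j$ is a non-zero idempotent of $\TD(H_j,H_j)$. Put $U_{P,u}(Y):=\bigoplus_j\epsilon_jU_{P,u}(H_j)$. We call $Y$ a {\em retract of $B$ over} a commutative ring $R$ if there are $a_j\in[B]\,R\TD(G,H_j)\,\epsilon_j$ and $b_j\in\epsilon_j\,R\TD(H_j,G)\,[B]$ with $b_ja_{j'}=\delta_{j,j'}\epsilon_j$. This says that $\bigoplus_j(H_j,\epsilon_j)$ is a direct summand of $(G,[B])$ in the additive and idempotent completion of the category with morphism groups $R\TD(-,-)$.

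The first lemma is a version for projective objects of the parametrization of simple functors in \cite{BY26}.

\begin{lemma}\label{lem p-adic}
If $U_{P,u}(Y)$ embeds in $U_{P,u}(B)$ as an $F\Gamma_u$-module for all $(P,u)$, then $Y$ is a retract of $B$ over $\cO$.
\end{lemma}

\begin{proof}
Over $\cO$ the Krull--Schmidt theorem holds in the above category. Let $f$ be a primitive idempotent of $\cO\TD(H,H)$, of level $i$. By Corollary~\ref{cor projective}, $fU_{P,u}(H)$ is non-zero and projective for some $(P,u)$ with $|P|=p^i$. Let $\Pi$ be an indecomposable summand of it.

Suppose that $f'\in\cO\TD(H',H')$ is a primitive idempotent and that $\Pi$ is also a summand of $f'U_{P,u}(H')$. The resulting maps between $U_{P,u}(H)$ and $U_{P,u}(H')$ factor through $\Pi$, so they are relative traces from the trivial subgroup. By Lemma~\ref{lem traces}(b) they are induced by some $a\in\cO\TD(H',H)$ and $b\in\cO\TD(H,H')$. Then $fbf'af$ acts on $fU_{P,u}(H)$ as the projection onto $\Pi$. It is therefore not in the radical of the local ring $f\,\cO\TD(H,H)f$, and so it is a unit. It follows that $fU_{P,u}(H)=\Pi$ and $(H,f)\cong(H',f')$.

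Thus the multiplicity of $(H,f)$ in any object equals the multiplicity of $\Pi$ as a summand of its module $U_{P,u}$. Since $\Pi$ is injective, the hypothesis implies that this multiplicity is at least as large for $B$ as for $Y$.
\end{proof}

\begin{lemma}\label{lem genus}
Suppose that $Y$ has $r$ members, all of level at most $i$, and is a retract of $B$ over $\cO$ and over $\ZZ[1/p]$. Then $\omega(\TD_{\le i}(B,B))\ge r$.
\end{lemma}

\begin{proof}
By (\ref{eqn rational}), $T:=\TD(B,B)$ is an order in a semisimple $\QQ$-algebra. Consider the non-zero $T$-lattices $N_j:=[B]\TD(G,H_j)\epsilon_j$ and $N:=\bigoplus_jN_j$. For $q\ne p$, the $q$-adic completion of $N$ is a summand of that of $T$. Moreover, $\cO N$ is a summand of $\cO T$. This descends to the $p$-adic integers by the Noether--Deuring argument: it is a condition on ranks in the semisimple quotient of $\ZZ_p\otimes\End_T(N\oplus T)$, which is separable over $\FF_p$.

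By \cite[(31.12), (31.13)]{CR}, a lattice that is locally a summand of $T$ lies in the genus of a summand of $T$, and direct sum decompositions pass to every lattice in a genus. So there are orthogonal idempotents $e_1,\ldots,e_r\in T$ with $\QQ Te_j\cong\QQ N_j$. By Proposition~\ref{prop ghost}, these have level at most $i$.
\end{proof}

From now on we identify the $p'$-part of the automorphism group of every non-trivial cyclic $p$-group with $C:=\FF_p^\times$. This is compatible with restriction to subgroups.

\begin{proposition}\label{prop cyclic}
Let $Q_1,\ldots,Q_r$ be non-trivial cyclic $p$-groups of order at most $p^i$, and let $W_1,\ldots,W_r\le C$. Suppose that for every non-trivial cyclic $p$-group $P$, with $\Gamma:=\Aut(P)$, the following hold.

\smallskip
{\rm (i)} The $\Gamma$-set $\coprod_{|Q_j|\ge|P|}\Gamma/W_j$ embeds in $Z_P(B)$.

{\rm (ii)} The module $\bigoplus_{|Q_j|=|P|}F[\Gamma/W_j]$ embeds in $U_{P,1}(B)$.

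{\rm (iii)} For $1\ne u\in C$, the module $\bigoplus_{|Q_j|\ge|P|,\,u\in W_j}F[\Gamma/W_j]$ embeds in $U_{P,u}(B)$.

\smallskip\noindent
Then $\omega(\TD_{\le i}(B,B))\ge m_0(B)+r$.
\end{proposition}

\begin{proof}
Put $H_j:=Q_j\rtimes W_j$. By \cite[Theorem~A]{BM}, $\TD_{\le0}(H_j,H_j)$ contains $|W_j|-1=\dim U_{1,1}(H_j)$ orthogonal non-zero idempotents. Let $\epsilon_j$ be the identity minus their sum. Then $\epsilon_jU_{1,1}(H_j)=0$ by Corollary~\ref{cor projective}. Let $Y$ consist of the $(H_j,\epsilon_j)$ and $m_0(B)$ copies of the trivial group with its identity.

For $1\ne P\le Q_j$, the element $\epsilon_j$ acts as the identity on $V_{P,u}(H_j)$, and $Z_P(H_j)\cong\Gamma/W_j$. Directly from the definition, $U_{P,u}(H_j)\cong F[\Gamma/W_j]$ if $1\ne u\in W_j$, or if $u=1$ and $P=Q_j$, and it is zero otherwise. So (ii), (iii) and Lemma~\ref{lem p-adic} show that $Y$ is a retract of $B$ over $\cO$.

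Over $\ZZ[1/p]$ we may treat each $P$ separately, by (\ref{eqn split}). For $P=1$, the morphisms are all linear maps between the $\ZZ[1/p]$-spans of Brauer characters. As $\ZZ[1/p]$ is a principal ideal domain, we only need an inequality of ranks, and this follows from the retraction over $\cO$. For $P\ne1$ and $|Q_j|\ge|P|$, pick $z_j\in Z_P(H_j)$ and let $z_j'\in Z_P(B)$ be its image under an embedding as in (i). Let $a_j$ and $b_j$ be obtained by inducing $\tilde z_j'\otimes\tilde z_j^\vee$ and $\tilde z_j\otimes(\tilde z'_j)^\vee$ from $W_j$ to $\Gamma$. By (\ref{eqn induced}), at $u\in W_j$ they act as
\[ \sum_{g\in\Gamma/W_j}gE_{z'_jz_j}g^{-1}\qquad\text{and}\qquad\sum_{g\in\Gamma/W_j}gE_{z_jz'_j}g^{-1}\,, \]
while $V_{P,u}(H_j)=0$ for $u\notin W_j$. So $b_ja_j$ is the identity of the $P$-component, and $b_ja_{j'}=0$ for $j\ne j'$. Now apply Lemma~\ref{lem genus}.
\end{proof}

For vertices of order $p$ these conditions are also necessary. Let $|P|=p$, so that $\Aut(P)=C$. Call a $C$-subset $Z'\subseteq Z_P(B)$ {\em admissible} if the $FC$-module $F[(Z')^u]$ embeds in $U_{P,u}(B)$ for every $u\in C$. Let $\nu(B)$ be the largest number of orbits of an admissible subset. For $p=2$ we have $\nu(B)=m_1(B)$, by Proposition~\ref{prop filtration}.

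\begin{theorem}\label{thm level one}
For every block $B$ one has $\omega(\TD_{\le1}(B,B))=m_0(B)+\nu(B)$. If $n\ge2$ and $m_i(B)=0$ for $1<i<n$, then $\omega(\TD(B,B))=m_0(B)+\nu(B)+1$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop cyclic} gives the lower bound in the first assertion. Conversely, let $e$ be a sum of $r$ orthogonal idempotents of level $1$. By Proposition~\ref{prop symmetry} and M\"obius inversion there are numbers $n_W$, $W\le C$, with
\[ \chi_e(u,-)=\sum_{W\ni u}n_W\,\Ind_W^C(1)\qquad\text{for all }u\in C\,. \]
A linear character of $C$ with kernel $\langle u\rangle$ has multiplicity $n_{\langle u\rangle}$ in $\chi_e(u,-)$. So $n_W$ is a non-negative integer. It is at most the corresponding number for $[B]$, which counts the orbits of $Z_P(B)$ with stabilizer $W$. Hence there is a $C$-subset $Z'\subseteq Z_P(B)$ with $eV_{P,u}(B)\cong\KK[(Z')^u]$ for all $u$. It is admissible by Corollary~\ref{cor projective}, and it has at least $r$ orbits by Proposition~\ref{prop fixed}. Thus $r\le\nu(B)$. Both assertions now follow from Theorem~A and the fact that $[B]$ has level $n$.
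\end{proof}

\begin{example}\label{ex extraspecial}
Let $p$ be odd and let $D=\langle a,b\rangle$ be extraspecial of order $p^3$ and exponent $p$. Let $E=\langle s_1,s_2\rangle$, where $s_1$ fixes $a$ and inverts $b$, and $s_2$ does the opposite. The block $B=F[D\rtimes E]$ has elementary divisors $p,p,p,p^3$. For $|P|=p$, the element $-1\in C$ acts trivially on $U_{P,1}(B)$, and $X_{P,u}=\emptyset$ for $u\ne\pm1$. So all orbits of an admissible set are isomorphic to $C/\{\pm1\}$.

The dimension of $U_{P,-1}(B)$ counts the classes of pairs $(v,s)$ in which an involution $s$ inverts $v\in D$ and $C_D(s)$ does not centralize $v$. For $s=s_1$ and for $s=s_2$ there are $p^2-p$ such $v$, in orbits of length $2p$ under $C_D(s)E$. For $s=s_1s_2$ there are none. So the dimension is $p-1$, whence $\nu(B)\le2$ and $\omega(\TD(B,B))\le3<l(B)$.
\end{example}

\section{Proofs of Theorems B and D}\label{sec BD}

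Fix a maximal $B$-Brauer pair $(D,e_D)$, with subpairs $(L,e_L)$ and fusion system $\cF$. If $L$ is fully centralized, then $e_L$ has defect group $C_D(L)$ and fusion system $C_\cF(L)$. We use the following known results.

\begin{nothing}\label{noth known}
(a) A saturated fusion system on a metacyclic $2$-group is nilpotent unless the group is homocyclic of rank two, dihedral, semidihedral or generalized quaternion, see \cite{Sam} and \cite{CG}.

(b) If $p$ is odd and $D$ is metacyclic, then $\cF$ is the fusion system of $D\rtimes E$ for a $p'$-subgroup $E\le\Aut(D)$, see \cite{St} or \cite[Theorem~3.10]{CG}. If moreover $D$ is non-abelian and $E\ne1$, then $D=A\rtimes Q$ with cyclic groups $A$ and $Q$ such that $E$ acts faithfully on $A$ and trivially on $Q$, see \cite{Di} and \cite{Sas}.

(c) For a block with non-trivial cyclic hyperfocal subgroup, the number of simple modules equals the inertial index, see \cite{Wa}.

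(d) Consider a block with cyclic defect groups of order $p^c>1$ and with $l$ simple modules. Its Cartan matrix has elementary divisors $1,\ldots,1,p^c$, and its stable Auslander--Reiten quiver is $\ZZ A_{p^c-1}/\langle\tau^l\rangle$, see \cite[Section~6.5]{Be} and \cite[Chapter~11]{Li}.
\end{nothing}

\begin{proof}{\em of Theorem~B.}\quad
By Theorem~A it suffices to show that $\omega(\TD(B,B))\ge l(B)$. We may assume that $B$ is not nilpotent and, by \cite[Theorem~C]{BM}, that $D$ is not cyclic.

\smallskip
First let $p=2$. Suppose that $L\ne1$ is fully centralized and $e_L$ is not nilpotent. A non-nilpotent fusion system on a homocyclic group of rank two comes from a fixed point free automorphism of order $3$, so it has trivial center. As $Z(L)$ is central in $C_\cF(L)$, the group $C_D(L)$ is non-abelian by \ref{noth known}(a). Then $D$ is non-abelian of maximal class, and its non-central elements have abelian centralizers. So $L=Z(D)$ has order $2$. By \ref{noth pairs}, $m_i(B)=0$ for $1<i<n$, and Theorem~\ref{thm level one} completes this case.

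\smallskip
Now let $p$ be odd, and let $E$ be as in \ref{noth known}(b). Let $\cQ$ be a set of representatives of the $E$-orbits of non-trivial subgroups of the form $C_D(t)$ with $1\ne t\in E$. If $L\ne1$ is not $\cF$-conjugate to a subgroup of a member of $\cQ$, then $C_{DE}(L)$ is a $p$-group and $e_L$ is nilpotent. For $Q\in\cQ$ put $K:=C_E(Q)$, $A:=[D,K]$ and $W:=N_E(Q)/K$, and let $1\ne R\le Q$.

\smallskip
{\em Claim 1: $A$ and $Q$ are non-trivial cyclic groups, $D=A\rtimes Q$, $K$ acts faithfully on $A$, and $\Aut_\cF(R)=W$. Subgroups $R$ of different members of $\cQ$ are not $\cF$-conjugate. If $W\ne1$, then $D$ is abelian and $N_E(R)=N_E(Q)$ normalizes $A$.}\quad
For non-abelian $D$ this follows from \ref{noth known}(b), with $W=1$, because $DE/A$ is abelian. Let $D$ be abelian and $Q=C_D(t)$. Then $D=Q\times[D,t]$, so both factors are cyclic. The group $E$ acts faithfully on $\Omega_1(D)\cong\FF_p^2$. The stabilizer in $E$ of the line $\Omega_1(Q)$ is a $p'$-group of triangular matrices, hence abelian. So it commutes with $t$ and normalizes both factors. The claim follows, since a non-trivial $p'$-automorphism of a cyclic $p$-group is fixed point free.

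\smallskip
{\em Claim 2: $F[\IBr(e_R)]\cong U(e_Q)\oplus F$ as $FW$-modules, and $U(e_R)=0$ if $R<Q$.}\quad
The block $e_R$ has the fusion system of $C_A(R)QK$, with hyperfocal subgroup $C_A(R)\ne1$. So it has $|K|$ simple modules, by \ref{noth known}(c). The image $\bar e_Q$ of $e_Q$ in $F[C_G(Q)/Q]$ has a cyclic defect group isomorphic to $C_A(Q)$, and its Cartan matrix is that of $e_Q$ divided by $|Q|$. So $\dim U(e_Q)=|K|-1$, by \ref{noth known}(d).

Apply (\ref{eqn pairs}) to the block $e_R$ of $C_G(R)$. By Claim~1 the pair $(Q,e_Q)$ has stabilizer $C_G(Q)$ in $C_G(R)$, so it contributes $U(e_Q)$. A maximal pair contributes one more dimension. Hence there are no other contributions, and $U(e_R)=0$ for $R<Q$. If $W=1$ we are done. Otherwise $(D,e_D)$ is a maximal $e_R$-Brauer pair, and its contribution is spanned by the only Brauer character of $e_D$. Choose an element of $N_G(D,e_D)$ that normalizes $Q$ and induces a generator of $W$. It commutes with the restriction maps in (\ref{eqn pairs}), and the claim follows by Maschke's theorem.

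\smallskip
Let $n_Q$ be the number of $W$-orbits on $\IBr(e_Q)$. By Claim~2, $\dim U(e_Q)^W=n_Q-1$. So (\ref{eqn pairs}), applied to $B$, yields
\begin{equation}\label{eqn count}
 l(B)=m_0(B)+\sum_{Q\in\cQ}(n_Q-1)+1\,.
\end{equation}

{\em Claim 3: There is a subgroup $W_Q\le W$ such that, for every $R$, the $W$-set $\IBr(e_R)$ consists of $n_Q$ copies of $W/W_Q$.}\quad
Since $W$ is a cyclic $p'$-group, Claim~2 shows that this $W$-set does not depend on $R$. Suppose that an element of $N_G(Q,e_Q)$ fixes a simple $\bar e_Q$-module. It induces an automorphism of the quiver in \ref{noth known}(d) with a fixed vertex. The number $p^c-1$ of $\tau$-orbits is even, so the automorphism cannot reverse their order, and it preserves each of them. Every vertex has exactly one arrow into each adjacent $\tau$-orbit, so all vertices are fixed. Thus all elements of $\IBr(e_Q)$ have the same stabilizer.

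\smallskip
Fix an isomorphism $\phi\colon P\to R$ and $1\ne u\in W_Q$. The functions $f_{z,u}$ with $z=(\phi,\theta)$ and $\theta\in\IBr(e_R)$ span an $FW$-submodule $N\cong F[W/W_Q]^{n_Q}$ of $FV_{P,u}(B)$.

\smallskip
{\em Claim 4: $N\cap U_{P,u}(B)$ has codimension at most one in $N$.}\quad
Here $D$ is abelian. Let $\Sigma$ be the coset of $C_G(R)$ in $N_G(R,e_R)$ inducing $u$, and put $H:=\langle\Sigma\rangle$. We view $f\in N$ as an element of $F\otimes R(FHe_R)$ supported on $\Sigma$. Then $f\in U_{P,u}(B)$ if and only if $f$ vanishes on $C_H(L)$ for all subgroups $L\le C_G(R)$ of order $p$.

Suppose that $s\in\Sigma$ centralizes $L$. By Proposition~\ref{prop filtration} and Lemma~\ref{lem basis}(b), the restriction of $f$ to $C_H(L)$ belongs to $\br_L(e_R)$. By Clifford theory, on $sC_G(RL)$ it is a linear combination of extensions of $s$-invariant irreducible Brauer characters of $C_G(RL)$. These lie in $s$-invariant blocks $e'$ with $(R,e_R)\le(RL,e')$.

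After conjugation by an element of $C_G(R)$ we have $(RL,e')\le(D,e_D)$. Then $s$ acts on $RL$ like some $t\in N_E(Q)$. As $t$ is fixed point free on $Q$ and normalizes $A$, we get $L=\Omega_1(A)$. So all pairs $(L,e')$ that occur are $C_G(R)$-conjugate to a single one. Its block is nilpotent, since $RL\ge\Omega_1(D)$, and thus has only one Brauer character. As $f$ is $C_G(R)$-invariant, the vanishing of the coefficient of this one character implies $f\in U_{P,u}(B)$. This proves Claim~4.

\smallskip
We apply Proposition~\ref{prop cyclic} to the family consisting of $n_Q-1$ copies of $(Q,W_Q)$ for each $Q\in\cQ$. By Claim~1, $Z_P(B)$ contains the disjoint union of the sets $\Aut(P)\times_W\IBr(e_R)$, where $P\cong R\le Q\in\cQ$. So Claim~3 gives (i). A submodule of codimension at most one in $F[W/W_Q]^{n_Q}$ contains a copy of $F[W/W_Q]^{n_Q-1}$. Inducing to $\Aut(P)$, we obtain (ii) from Claims~2 and~3, and (iii) from Claim~4. By (\ref{eqn count}), $\omega(\TD_{\le n-1}(B,B))\ge l(B)-1$. Since $[B]$ has level $n$, the theorem follows.
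\end{proof}

\begin{proof}{\em of Theorem~D.}\quad
(a) For $H=G$, the decomposition (\ref{eqn split}) is a direct product of rings. Let $\eta_P$ be the $P$-component of $[B]$. By Lemma~\ref{lem basis}(b), it is non-zero exactly when $P$ embeds in $D$. This gives the first assertion.

In characteristic $0$, the second assertion follows from (\ref{eqn rational}). So let $k=k_q$ with $q\nmid p\,|\Aut(P)|$. By Lemma~\ref{lem basis}(c) there is an injective homomorphism
\[ \cO_q\TD(B,B)\eta_P\to\prod_u\End_{\cO_q\Aut(P)^u}\bigl(\cO_q\Lambda_{P,u}(B)\bigr)\,. \]
Let $z,z'\in Z_P(B)^u$. Multiply the Brauer character of the $G\times G\times\langle u\rangle$-bundle $\tilde z\otimes(\tilde z')^\vee$ by the characteristic function of $u$, which is an $\cO_q$-combination of linear characters of $\langle u\rangle$. Then induce it to $G\times G\times\Aut(P)$. By (\ref{eqn induced}), the result maps to a unit multiple of $\Tr_1^{\Aut(P)^u}(E_{zz'})$ in the factor of $u$, and to zero in the others. As $|\Aut(P)|$ is a unit, these elements span the product. So the homomorphism is bijective. For the same reason, taking endomorphism rings commutes with reduction to $k$.

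(b) Semisimplicity depends only on the characteristic of $k$, because prime fields are perfect. If $D=1$, then $\TD(B,B)\cong\ZZ$. If $D\ne1$, the condition is sufficient by (a) and Maschke's theorem.

Conversely, suppose that $k\TD(B,B)$ is semisimple and that $k$ has characteristic $q>0$. The ideal $k\TD_{\le0}(B,B)$ then has an identity element. By \cite[Lemma~3.5]{BM}, it is a matrix space with the product $(X,X')\mapsto XcX'$, where $c$ is the Cartan matrix of $B$. So $c$ is invertible over $k$. If $q=p$, this forces $D=1$.

Let $q\ne p$, and assume that $q$ divides $|\Aut(P)|$ for some $P\le D$. Since its reduction is split semisimple, $\cO_q\TD(B,B)$ is a product of matrix algebras over $\cO_q$. So it contains all central idempotents of $\KK\TD(B,B)$. By (\ref{eqn rational}), one of these, say $\eta$, acts on $V_{P,1}(B)$ by averaging over $\Aut(P)$ and annihilates $V_{P,u}(B)$ for $u\ne1$. Let $z\in Z_P(B)$ have orbit $\Omega$. Then $\eta_{zz}(1)=1/|\Omega|$ lies in $\cO_q$, by Lemma~\ref{lem basis}(c). So $q\nmid|\Omega|$, and $z$ is fixed by an element $v$ of order $q$. By Lemma~\ref{lem basis}(c) again, $1/|\Omega|$ and $\eta_{zz}(v)=0$ have the same image in $k_q$, which is impossible.
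\end{proof}

\end{document}
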